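\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\CH}{CH}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bS}{\mathbb S}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pD}{{}^pD}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
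\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{introadj}{Theorem~\ref{thm:adj}}
\newtheorem*{introschur}{Theorem~\ref{thm:schur}}
\newtheorem*{introbounds}{Theorems~\ref{thm:prime} and~\ref{thm:ranktwo},
Corollary~\ref{cor:sqrt}}
\theoremstyle{definition}
\newtheorem{sit}[theorem]{}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{prob}[theorem]{Problem}

\begin{document}

\title[Factoring the Adjoint in Every Characteristic]{Factoring the Adjoint in
Every Characteristic and Small Matrix Factorizations of the Generic Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all factorizations of the adjoint of the generic
$(n\times n)$--matrix over an arbitrary field, answering a question that
Bergman left open in positive characteristic. For odd $n$ the adjoint is
irreducible, and for even $n$ it factors only by way of the alternating
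matrices of Buchweitz and Leuschke. We also decide which Schur functors of the
generic matrix factor, and show that Bergman's proposed list of factorizations
of $(\det X)\cdot\id_n$ is incomplete for every odd $n\ge5$. Finally, a maximal
Cohen--Macaulay module over the generic determinant that is not free at the
origin needs more than $\sqrt n$ generators. It needs at least $n$ if its rank
is at most two, or if it is graded and $n$ is prime.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=(x_{ij})$ be an $(n\times n)$--matrix of indeterminates over a field
$K$, with $n\ge2$. Write $S=K[x_{ij}]$, $f=\det X$ and $R=S/(f)$, and let $\m$
be the ideal generated by the $x_{ij}$. A factorization $T=YZ$ into square
matrices over $S$ is \emph{nontrivial} if neither factor is invertible, and $T$
is \emph{irreducible} if it has no such factorization. We regard $YZ$ as
\emph{equivalent} to $(YP)(P^{-1}Z)$ for invertible $P$.

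G.~M.~Bergman \cite{Be} asked whether the adjoint $\adj(X)=fX^{-1}$ is
irreducible. In characteristic zero he proved that it is when $n$ is odd, and
that for even $n$ one factor of a nontrivial factorization must have determinant
$f$, up to a scalar. His proof rests on the theorem of Glover, Homer and Stong
\cite{GHS} about topological subbundles of the tangent bundle of complex
projective space. De Concini and Reichstein \cite{DR} gave an algebraic
counterpart in every characteristic, but it concerns bundles on projective
space, whereas Bergman's live on an affine variety. He therefore left positive
characteristic open \cite[\S5]{Be}. Buchweitz and Leuschke \cite{BL} factored
the adjoint for even $n\ge4$ over any ring, described the factorizations in
which one factor has determinant $f$, and proved irreducibility for $n=3$ over
any unique factorization domain. To our knowledge, whether there are other
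factorizations in positive characteristic has remained open for all $n\ge5$.

We complete the classification, with no hypothesis on the characteristic or on
the determinants of the factors.

\begin{introadj}
Over any field, $\adj(X)$ factors nontrivially if and only if $n$ is even and
$n\ge4$, and it is never a product of three noninvertible matrices. Up to
equivalence and transposition, its nontrivial factorizations correspond
bijectively to the alternating matrices $A$ over $S$ with $AS^n+X^TS^n=S^n$,
modulo $A\sim uA+X^TBX$ for $u\in K^\times$ and $B$ alternating.
\end{introadj}

The parametrization comes from a computation in \cite{BL}; what is new is that
it accounts for every factorization. The cokernels of the factors are maximal
Cohen--Macaulay (MCM) $R$-modules, and so are vector bundles on the variety of
matrices of rank $n-1$. We show in Section~\ref{sec:chern} that this variety has
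the Chow ring and the Grothendieck group of $\PP^{n-1}$, even after shrinking to
a neighborhood of the origin. That is enough to run the integrality argument of
\cite{DR}.

The adjoint is essentially $\Lambda^{n-1}X$, and Bergman asks the same question
for the other exterior powers and for all Schur functors \cite[\S7]{Be}.
Together with an explicit construction in Section~\ref{sec:schur}, our method
gives the full answer.

\begin{introschur}
Let $K$ be a nonzero commutative ring with connected spectrum, and $\lambda$ a
nonzero partition with at most $n$ parts. Then $\bS_\lambda(X)$ is irreducible
if and only if it is $X$, $\Lambda^2X$, $\Lambda^nX$, or $\Lambda^{n-1}X$ with
$n$ odd.
\end{introschur}

Bergman further proposes, for odd $n$, a list of all maximal factorizations of
$f\cdot\id_n$. Theorem~\ref{thm:list} shows that the list is incomplete for every
odd $n\ge5$. The reason is a matrix factorization of $f$ of size four, which
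exists for all $n\ge3$ but is trivial at the origin. This leads us to ask how
small a matrix factorization can be when it is nontrivial at the origin.

\begin{introbounds}
Let $N$ be a nonfree MCM $R_\m$-module.
\begin{enumerate}
\item If $n$ is prime and $N$ is the localization of a graded module, then $N$
needs at least $n$ generators. Equality holds only for the cokernels of $X$,
$\adj(X)$ and their transposes.
\item If $N$ has rank at most two, then it needs at least $n$ generators.
\item In all cases $N$ needs more than $\sqrt n$ generators.
\end{enumerate}
\end{introbounds}

Part (2) settles Problem~8.10 of \cite{BL}, on orientable modules of rank two
with fewer than $n$ generators. The inequality in (1) follows from the theorem
of Chen and Zhao \cite{CZ} that $f$ has strength $n$ when $n$ is prime; the case
of equality is new. Here the \emph{strength} is the least $s$ such that $f$ is a
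sum of $s$ products of forms of positive degree. For general $n$, Chen and Zhao
bound it below by $p/(n-p+1)$, where $p$ is the largest prime not exceeding $n$.
By known results on prime gaps this is at least $(1-o(1))n^{0.475}$. The proof
of (3) shows that the strength exceeds $\sqrt n$ for every $n$, and it does not
use homogeneity. We expect the bound $n$ for all nonfree $N$, but we have not
proved it; see Problem~\ref{prob}.

\section{Most Schur functors of the generic matrix factor}\label{sec:schur}

In this section $K$ is any nonzero commutative ring.

\begin{sit}
Let $z=(z_{ij})$ be a second generic $(n\times n)$--matrix. For
$I\subseteq\{1,\dots,n\}$, let $\Delta_I$ be its minor on the first $|I|$ rows
and the columns $I$. If $\lambda$ has columns of lengths $k_1,\dots,k_t\le n$,
the \emph{Schur module} $\bS_\lambda\subseteq K[z]$ is spanned by the products
$\Delta_{I_1}\cdots\Delta_{I_t}$ with $|I_a|=k_a$. It is free, with a basis of
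such products that does not depend on $K$ \cite[\S8.1]{FuY}. The substitution
$z\mapsto zX$ acts on $\bS_\lambda\otimes S$ by a matrix $\bS_\lambda(X)$ of
forms of degree $|\lambda|$. A single column of length $k$ gives $\Lambda^kX$.
Up to signed permutations of rows and columns, $\Lambda^{n-1}X$ is $\adj(X)^T$.
\end{sit}

\begin{lemma}\label{lem:product}
Let $P,Q,T$ be Schur modules of nonzero partitions, with a bilinear product
$P\times Q\to T$ such that $T(X)(\omega q)=(P(X)\omega)(Q(X)q)$. If
$q\mapsto\omega q$ is split injective with free cokernel for some $\omega\in P$,
then $T(X)$ factors nontrivially.
\end{lemma}

\begin{proof}
Let $(q_i)$ be a basis of $Q$, and complete $(\omega q_i)$ to a basis of $T$ by
elements $t_j$. In this basis
\[
T(X)=Y\cdot\diag(Q(X),\id),
\]
where $Y$ has the columns $(P(X)\omega)q_i$ and $T(X)t_j$. Neither factor is
invertible at $X=0$.
\end{proof}

\begin{prop}\label{prop:exist}
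If $\lambda$ has at least two columns, then $\bS_\lambda(X)$ factors
nontrivially. So does $\Lambda^kX$ if $3\le k\le n-2$, or if $k=n-1\ge3$ and $n$
is even.
\end{prop}

\begin{proof}
It suffices to verify the hypothesis of Lemma~\ref{lem:product} over $\ZZ$. For
the first claim, let $Q$ correspond to the last column of $\lambda$ and $P$ to
the remaining columns, and multiply in $\ZZ[z]$. Take for $\omega$ a product of
leading principal minors. Multiplication by $\omega$ is injective modulo every
prime, so it is split injective.

For the second claim, use the exterior product
$\Lambda^{k-1}\ZZ^n\times\ZZ^n\to\Lambda^k\ZZ^n$, and put $l=n-k+1$. The
hypotheses allow us to choose integers $0=a_0<\dots<a_t=k-1$ whose successive
differences lie between $2$ and $l$. The intervals $J_i=\{a_i+1,\dots,a_i+l\}$
cover $\{1,\dots,n\}$, and $|J_i\setminus J_{i'}|\ge2$ for $i\ne i'$. Let $I_i$
be the complement of $J_i$, and set $\omega=\sum_ie_{I_i}$. For $j\in J_i$ the
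set $I_i\cup\{j\}$ contains no $I_{i'}$ other than $I_i$. The coefficient of
$e_{I_i\cup\{j\}}$ in $\omega\wedge v$ is therefore $\pm v_j$, and
$v\mapsto\omega\wedge v$ is split injective.
\end{proof}

The case $k=n-1$ recovers the existence theorem of \cite{BL}.

\section{Matrix factorizations and Chern polynomials}\label{sec:chern}

\begin{notation}
From now on $K$ is a field, except in Theorem~\ref{thm:schur}. Let
$\Sigma_k\subseteq\Mat_n=\Spec S$ be the variety of matrices of corank at least
$k$. It is irreducible and normal of codimension $k^2$ \cite{BV}. The smooth
locus of $\Sigma_1=\Spec R$ is $U=\Sigma_1\setminus\Sigma_2$. As in \cite{BL}, put
\[
L=\cok X,\qquad L^\vee=\cok X^T,\qquad M=\cok\adj(X).
\]
Then $M$ is the kernel of $R^n\to L$. On $U$ the kernel of $X$ is isomorphic to
the line bundle $L$, and $L^\vee\cong L^{-1}$.

Regard $\PP^{n-1}$ as the space of hyperplanes $H\subset K^n$, and let
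\[
\cZ=\{(x,H)\in\Mat_n\times\PP^{n-1}:\im x\subseteq H\}.
\]
This is a vector bundle over $\PP^{n-1}$. The projection $\cZ\to\Sigma_1$ is an
isomorphism over $U$, and it identifies $\cO(1)$ with $L$ there.
\end{notation}

\begin{sit}\label{sit:mf}
We recall some facts from \cite{Ei}. A \emph{matrix factorization} of size $m$
is a pair of $(m\times m)$--matrices over $S$ or $S_\m$ with
$\phi\psi=\psi\phi=f\cdot\id_m$. The modules $N=\cok\phi$ and $N'=\cok\psi$ are
MCM, and $N'$ is the kernel of the surjection onto $N$ from the free module of
rank $m$. The rank of $N$ is the exponent of $f$ in $\det\phi$. The minimal
presentation of a local or graded MCM module is part of a matrix factorization.
If the module has no free summand, then both matrices have entries in $\m$.

If $\phi=Y_1\cdots Y_t$, then $fY_i^{-1}=Y_{i+1}\cdots Y_t\psi Y_1\cdots Y_{i-1}$.
So each $\cok Y_i$ is MCM, of positive rank unless $Y_i$ is invertible, and these
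modules are the quotients of a filtration of $N$; compare
\cite[Proposition~4.2]{BL}.

A matrix factorization over $S_\m$ is defined on some open neighborhood $\Omega$
of the origin in $\Mat_n$. Its cokernels are vector bundles on
$U_\Omega=U\cap\Omega$.
\end{sit}

The next proof uses idempotent matrices, as Bergman's does.

\begin{lemma}\label{lem:chow}
For every open neighborhood $\Omega$ of the origin,
$\CH^*(U_\Omega)=\ZZ[h]/(h^n)$, where $h=c_1(L)$. The group $K_0(U_\Omega)$ is
free on $[L^j]$, $0\le j<n$.
\end{lemma}

\begin{proof}
Since $U_\Omega$ is open in $\cZ$, both groups are quotients of those of
$\PP^{n-1}$. Let $E$ be the variety of idempotent matrices of rank $n-1$. The map
$e\mapsto\im e$ makes $E$ an affine bundle over $\PP^{n-1}$. Thus $E$ and
$E\times\bA^1$ have Chow ring $\ZZ[h]/(h^n)$. So does the open set
\[
\mathcal E=\{(e,t)\in E\times\bA^1:te\in\Omega\},
\]
because it contains $E\times\{0\}$. This divisor is principal, and every class on
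it is restricted from $\mathcal E$. By the projection formula all these classes
push forward to zero, so removing the divisor leaves the Chow ring unchanged.
The map $(e,t)\mapsto te$ from its complement to $U_\Omega$ commutes with the
maps to $\PP^{n-1}$. Hence $h$ satisfies no further relation on $U_\Omega$. The
classes $[L^j]$ are independent because their Chern characters $e^{jh}$ are.
\end{proof}

A vector bundle $N$ on $U_\Omega$ therefore has a \emph{Chern polynomial}
$c(N)\in\ZZ[h]$, of degree less than $n$ and at most the rank of $N$. It is
unchanged if we shrink $\Omega$ or extend $K$. In particular, $c(N)$ is defined
for MCM modules over $R$ or $R_\m$.

\begin{prop}\label{prop:chern}
Let $N$ be a vector bundle of rank $d$ on $U_\Omega$.
\begin{enumerate}
\item If $c(N)=1$, then $[N]=d[\cO]$ in $K_0(U_\Omega)$.
\item Suppose that $d<n$, and write $c(N)=\prod_{i=1}^d(1+w_ih)$ with
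$w_i\in\mathbb C$. Then $\sum_ig(w_i)\in\ZZ$ for every polynomial $g$ of degree
less than $n$ with $g(\ZZ)\subseteq\ZZ$.
\item Let $N,N'$ be the cokernels of a matrix factorization of size $m$. If
$m<n$, then $c(N)=1$. If $m=n$, then $c(N)c(N')=1-ah^n$ for some $a\in\ZZ$.
\item An MCM module of rank one over $R$ or $R_\m$ is determined up to
isomorphism by $c_1$.
\end{enumerate}
\end{prop}

\begin{proof}
The Chern character is injective on $K_0(U_\Omega)$, which gives (1). For (2),
write $[N]=\sum_ja_j[L^j]$. Comparing Chern characters gives
$\sum_iw_i^k=\sum_ja_jj^k$ for $0\le k<n$, and so $\sum_ig(w_i)=\sum_ja_jg(j)$.
In (3), the polynomial $c(N)c(N')$ has degree at most $m$ and is $1$ modulo
$h^n$. For (4), note that $c_1$ determines a line bundle on the smooth variety
$U_\Omega$. An MCM module is reflexive, and so is determined by its restriction
to the smooth locus.
\end{proof}

\section{Classification of factorizations}\label{sec:adj}

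The following estimate is that of De Concini and Reichstein
\cite[Proposition~3.1]{DR}, who use it for bundles on projective space. It needs
only Proposition~\ref{prop:chern}(2), and we include the short proof.

\begin{lemma}\label{lem:roots}
Let $N$ be a vector bundle on $U_\Omega$ of rank $d\le(n-1)/2$. If
$c(N)=\prod_{i=1}^d(1+w_ih)$ for distinct roots of unity $w_i$, then each $w_i$
is $1$ or $-1$.
\end{lemma}

\begin{proof}
Let $B$ be the set of those $w_i$ other than $\pm1$, and suppose that $b=|B|$ is
positive. As $B$ is stable under complex conjugation, $b\ge2$. Put
$g_k(x)=\binom{x+1}{k}$, which vanishes at $\pm1$ for $k\ge3$. For $|w|=1$ we have
\[
|g_3(w)|=\frac{|w^2-1|}{6}\le\frac13,\qquad
|g_{k+1}(w)|=\frac{|w+1-k|}{k+1}\,|g_k(w)|\le\frac{k}{k+1}\,|g_k(w)|.
\]
Hence $|g_k(w)|\le1/k$ for $k\ge3$.

If $n-b\le k\le n-1$, then $k\ge b+1\ge3$. The integer $\sum_{w\in B}g_k(w)$ then
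has absolute value less than $1$, so it is zero. These $g_k$ span the products
$g_{n-b}\,q$ with $\deg q<b$. Choosing $q$ to vanish at all but one point of $B$
shows that $g_{n-b}$ vanishes on $B$. This is impossible, since its roots are
integers.
\end{proof}

\begin{prop}\label{prop:filt}
Suppose that $M|_{U_\Omega}$ has a filtration whose quotients $N_1,\dots,N_t$ are
nonzero vector bundles, with $t\ge2$. Then $n$ is even, $t=2$, and one of the
$N_i$ is a line bundle with $c_1=-h$.
\end{prop}

\begin{proof}
We have $c(M)\equiv(1+h)^{-1}$ modulo $h^n$, and the ranks of the $N_i$ add up to
$n-1$. Therefore
\[
c(N_1)\cdots c(N_t)=1-h+\dots+(-h)^{n-1}=\prod_{\zeta^n=1,\ \zeta\ne1}(1+\zeta h)
\]
in $\ZZ[h]$, and the degree of $c(N_i)$ is the rank of $N_i$. This partitions the
$n$th roots of unity other than $1$ into $t$ nonempty sets. At most one set has
more than $(n-1)/2$ elements. Each of the others is $\{-1\}$, by
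Lemma~\ref{lem:roots}.
\end{proof}

\begin{sit}\label{sit:hom}
An alternating matrix $A$ over $S$, viewed as a map between the generators,
induces a homomorphism $M\to L^\vee$. By \cite[Theorem~6.2]{BL}, this gives an
exact sequence
\[
0\longrightarrow\Alt_n(S)\xrightarrow{B\mapsto X^TBX}\Alt_n(S)\longrightarrow
\Hom_R(M,L^\vee)\longrightarrow0 .
\]
The homomorphism is surjective exactly when $AS^n+X^TS^n=S^n$. Call such an $A$
\emph{admissible}. The kernel $\{v:Av\in X^TS^n\}$ of the resulting surjection
$S^n\to L^\vee$ is projective, since $L^\vee$ has projective dimension one over
$S$. So it is free of rank $n$, by the Quillen--Suslin theorem. Let $Y_A$ be a
matrix whose columns form a basis. The kernel contains the columns of $\adj(X)$,
so $\adj(X)=Y_AZ_A$ for a unique $Z_A$. When $A$ is invertible we may take
$Y_A=A^{-1}X^T$, and we obtain the factorization constructed in \cite{BL}.

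For a matrix $T$ over $S$, set $T^\dagger(X)=T(X^T)^T$. This involution reverses
products and fixes $\adj(X)$. We call $Z^\dagger Y^\dagger$ the \emph{transpose}
of the factorization $\adj(X)=YZ$.
\end{sit}

\begin{theorem}\label{thm:adj}
Let $K$ be any field.
\begin{enumerate}
\item The adjoint factors nontrivially if and only if $n$ is even and $n\ge4$. It
is never a product of three or more noninvertible matrices.
\item Let $n\ge4$ be even. Given a nontrivial factorization of $\adj(X)$, either
it or its transpose, but not both, is equivalent to $Y_AZ_A$ with $A$ admissible.
\item The factorizations $Y_AZ_A$ and $Y_{A'}Z_{A'}$ are equivalent if and only if
$A'=uA+X^TBX$ with $u\in K^\times$ and $B$ alternating.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\adj(X)=Y_1\cdots Y_t$ with $t\ge2$ and no invertible factor. By
\ref{sit:mf} and Proposition~\ref{prop:filt}, $n$ is even and $t=2$. One cokernel
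has rank one and $c_1=-h$, so it is $L^\vee$ by Proposition~\ref{prop:chern}(4).
The other has rank $n-2>0$, whence $n\ge4$. With Proposition~\ref{prop:exist}
this proves (1).

For $n\ge4$ the ranks $1$ and $n-2$ differ, and transposition interchanges them.
So exactly one of a nontrivial factorization and its transpose has a left factor
$Y$ with cokernel of rank one, and then $\cok Y\cong L^\vee$. The equivalence
class of that factorization is determined by $YS^n$, or equally by the kernel of
the surjection $M\to\cok Y$. Two surjections $M\to L^\vee$ have the same kernel
exactly when they differ by an automorphism of $L^\vee$. Since $R$ is a normal
graded domain, these automorphisms form the group $R^\times=K^\times$. Now (2)
and (3) follow from \ref{sit:hom}.
\end{proof}

The proof of (1) works over $S_\m$ as well. Bergman reports \cite[\S6]{Be} that
Buchweitz and Leuschke could exclude a further splitting of their own
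factorizations by a second factor of determinant $f$.

\begin{theorem}\label{thm:schur}
Let $K$ be a nonzero commutative ring with connected spectrum, and $\lambda$ a
nonzero partition with at most $n$ parts. Then $\bS_\lambda(X)$ is irreducible
if and only if $\lambda$ is a single column of length $k$, where either
$k\in\{1,2,n\}$, or $k=n-1$ and $n$ is odd.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:exist} factors all the other $\bS_\lambda(X)$. To prove
irreducibility, assume first that $K$ is a field. For $k=1$ and $k=n$ the
determinant of $\Lambda^kX$ is the irreducible polynomial $f$. For $k=n-1$ use
Theorem~\ref{thm:adj}.

Let $k=2$ and $n\ge3$. By Laplace expansion, $\Lambda^2X$ is part of a matrix
factorization whose second matrix $\psi$ consists of signed $(n-2)$-minors. On
$U$ its cokernel $N$ is $\Lambda^2\cO^n/\Lambda^2M\cong M\otimes L$. A nontrivial
factorization of $\Lambda^2X$ gives an exact sequence $0\to N_2\to N\to N_1\to0$
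of nonzero MCM modules. Twist by $L^{-1}$ and apply Proposition~\ref{prop:filt}.
Some $N_i$ has rank one and $c_1(N_i)=0$, so it is isomorphic to $R$. Since $R$
is Gorenstein, $\Ext^1_R(N_1,R)=0$. In either case the sequence splits, and $N$
maps onto $R$. But a homomorphism $N\to R$ is given by a combination of the rows
of $\psi$, so its image lies in $\m$. This is a contradiction.

Now let $K$ be arbitrary, and suppose that one of the listed matrices equals
$YZ$. Put $y=\det Y(0)$ and $z=\det Z(0)$, so that $yz=0$. For each prime $\p$ of
$K$, one of $Y,Z$ is invertible over $\kappa(\p)[X]$. Thus the disjoint open sets
$\{y\ne0\}$ and $\{z\ne0\}$ cover $\Spec K$. By connectedness we may suppose that
$y$ is a unit and $z=0$. Then $\det Y$ is a unit in every $\kappa(\p)[X]$, so its
nonconstant coefficients are nilpotent. Hence $Y$ is invertible.
\end{proof}

\section{Other factorizations of the determinant}\label{sec:other}

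Bergman lists five factorizations of $f\cdot\id_n$: the product $X\adj(X)$, its
variants obtained by reversing the order or replacing $X$ by $X^T$, and the
product of the $n$ matrices $\diag(1,\dots,f,\dots,1)$. He asks \cite[\S7]{Be}
whether, for odd $n$, these are all the factorizations into irreducible matrices,
up to multiplying the factors by invertible matrices.

\begin{example}\label{ex:four}
Let $n\ge3$. Let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be
the upper left $(2\times2)$--block of $\adj(X)$, and let $\delta$ be the minor of
$X$ that omits the first two rows and columns. Jacobi's identity says that
$ad-bc=\delta f$. So the alternating matrix
\[
\phi=\begin{pmatrix}
0&1-\delta&b&a\\ \delta-1&0&d&c\\ -b&-d&0&f\\ -a&-c&-f&0
\end{pmatrix}
\]
has Pfaffian $(1-\delta)f-bc+ad=f$. With its Pfaffian adjoint it forms a matrix
factorization, and $N=\cok\phi$ is an MCM $R$-module of rank two. At the origin
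$1-\delta$ is a unit, so $N_\m$ is generated by two elements and is free. In
particular $c(N)=1$, so that $N$ is orientable, that is, $c_1(N)=0$. At the point
$\diag(0,0,1,\dots,1)$ the matrix $\phi$ vanishes. There $N$ needs four
generators and is not free.
\end{example}

\begin{theorem}\label{thm:list}
For $n\ge4$, the matrix $\phi\oplus\id_{n-4}$ is an irreducible factor of
$f\cdot\id_n$ with determinant $f^2$. Consequently, Bergman's list is incomplete
for every odd $n\ge5$.
\end{theorem}

\begin{proof}
A nontrivial factorization would give an exact sequence
$0\to N_2\to N\to N_1\to0$ with $N_1$ and $N_2$ MCM of rank one. At the origin
$N_1$ has at most $2<n$ generators, so $c(N_1)=1$ by
Proposition~\ref{prop:chern}(3). Then $c(N_2)=1$ too. Both modules are thus
isomorphic to $R$, and $N$ is free, which it is not. Every factor in Bergman's
list has determinant $f$ or $f^{n-1}$, so no factorization that begins with
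$\phi\oplus\id_{n-4}$ is on the list.
\end{proof}

When $n$ is prime, no such example is homogeneous. For a finitely generated
graded $R$-module $N$, let $P_N(t)\in\ZZ[t^{\pm1}]$ be its Hilbert series
multiplied by $(1-t)^{n^2}$.

\begin{lemma}\label{lem:modp}
Let $n=p$ be prime. Then $P_N$ lies in the ideal $(1-t^p,\ p(1-t))$. If $N$ is
MCM and $c(N)=1$, then $P_N\in(1-t^p,\ p(1-t)^2)$.
\end{lemma}

\begin{proof}
Let $\mathbb G_m$ act on $\cZ$ by scaling the matrix, and let
$\pi:\cZ\to\Sigma_1$ be the projection. Over any graded domain that is a quotient
of $R$, the equation $uX=0$ has a nonzero homogeneous solution. So every
irreducible cone in $\Sigma_1$ is the birational image of a
$\mathbb G_m$-stable subvariety of $\cZ$. By induction on the dimension of the
support, $\pi_*$ maps the equivariant Grothendieck group of $\cZ$ onto that of
graded $R$-modules. Homotopy invariance \cite{Th} now gives
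\[
[N]=\sum_{j=0}^{p-1}q_j(t)\,\pi_*[\cO_\cZ(j)],\qquad q_j\in\ZZ[t^{\pm1}].
\]
The variety $\cZ$ is a complete intersection of $p$ bilinear equations in
$\Mat_p\times\PP^{p-1}$. Its Koszul complex shows that $P_N=\sum_jq_jP_j$, where
\[
P_j=\sum_{i=0}^p(-1)^i\binom pi\,\chi\bigl(\PP^{p-1},\cO(j-i)\bigr)\,t^i .
\]
Here $P_0=1-t^p$. For $0<j<p$, every term of $P_j$ is divisible by $p$: the term
$i=0$ is $\binom{j+p-1}{p-1}$, and the term $i=p$ vanishes. Also $P_j(1)=0$,
since $R$-modules have rank zero over $S$. This proves the first claim.

Restricting to $U$ and forgetting the grading gives $[N]=\sum_jq_j(1)[L^j]$. If
$c(N)=1$, then $q_j(1)=0$ for $j>0$, by Lemma~\ref{lem:chow} and
Proposition~\ref{prop:chern}(1). The second claim follows.
\end{proof}

\begin{theorem}\label{thm:prime}
Let $n=p$ be prime. Up to shifts, the only nonfree graded MCM $R$-modules with at
most $p$ generators are the cokernels of $X$, $X^T$, $\adj(X)$ and $\adj(X)^T$.
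\end{theorem}

\begin{proof}
The four modules need exactly $p$ generators, so we may discard free summands.
Let $(\phi,\psi)$ be a graded matrix factorization of size $m\le p$ with entries
in $\m$. Write $\phi:\bigoplus S(-b_j)\to\bigoplus S(-a_i)$, and let $N,N'$ be
the two cokernels.

Fix $i$, and consider the nonzero terms of $f=\sum_j\phi_{ij}\psi_{ji}$. The
$\phi_{ij}$ that occur have degrees $d_j$ with $0<d_j<p$, and $f$ kills their
Koszul homology. By Lemma~\ref{lem:modp}, $\prod_j(1-t^{d_j})$ is divisible by
$(1-t)^p$ modulo $p$. Each factor has a simple root at $t=1$ modulo $p$, so there
are at least $p$ nonzero terms. (This is the theorem of \cite{CZ}.) Hence $m=p$,
and $0<b_j-a_i<p$ for all $i,j$.

In particular no $a_i$ is congruent to any $b_j$ modulo $p$. Since
$P_N=\sum t^{a_i}-\sum t^{b_j}$ vanishes in $\mathbb F_p[t]/(t^p-1)$, all the
$a_i$ are congruent to one another, and hence equal. The same holds for the
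$b_j$. After a shift, $P_N=p(1-t^d)$ with $0<d<p$. If $\zeta$ is a primitive
$p$th root of unity, then $p(1-\zeta^d)$ is not divisible by $p(1-\zeta)^2$ in
$\ZZ[\zeta]$. So $c(N)\ne1$, by Lemma~\ref{lem:modp}.

It follows that $c(N)c(N')=1-ah^p$ with $a\ne0$. The degrees of the two factors
must be the ranks of $N$ and $N'$, which are positive. Now $1-ah^p$ is reducible
over $\mathbb Q$ only if $a$ is a $p$th power, and then its irreducible factors
have degrees $1$ and $p-1$. Thus $N$ or $N'$ has rank one. By Bruns's
classification (see \cite[4.4]{BL}), the only nonfree MCM modules of rank one are
$L$ and $L^\vee$.
\end{proof}

\section{Modules of rank two}\label{sec:two}

Problem~8.10 of \cite{BL} asks about orientable MCM modules of rank two with
fewer than $n$ generators, the first undecided case being four generators for
$n=5$. Example~\ref{ex:four} provides such a module for every $n\ge5$. We show
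that all of them are free at the origin.

The first lemma is known for graded modules; see \cite{HK} and \cite{BEPP}. We
need it locally and in every characteristic.

\begin{lemma}\label{lem:pf}
A nonfree MCM $R_\m$-module $N$ of rank two with $c_1(N)=0$ is the cokernel of an
alternating matrix $\theta$ of even size $m\ge4$, with entries in $\m S_\m$ and
$\Pf\theta=f$.
\end{lemma}

\begin{proof}
Since $(\Lambda^2N)^{**}$ is free, $N$ carries an alternating form that induces
an isomorphism $N\to N^*$. Let $(\phi,\psi)$ be a matrix factorization in which
$\phi$ minimally presents $N$, and lift the form to an alternating matrix $\beta$
over $S_\m$. Modulo $f$, the columns of $\beta$ generate
$N^*=\ker\phi^T=\im\psi^T\cong\cok\phi^T$. Hence $\beta=\psi^T\alpha$, where the
columns of $\alpha$ generate $\cok\phi^T$. By Nakayama's lemma $\alpha$ is
invertible. Then $\theta=\alpha^{-1}\phi^T=f\beta^{-1}$ is alternating, has
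entries in $\m S_\m$, and presents $N^*\cong N$. Its determinant is a unit times
$f^2$, so after rescaling one row and column its Pfaffian is $f$. If its size
were two, $N$ would be free.
\end{proof}

\begin{theorem}\label{thm:ranktwo}
A nonfree MCM $R_\m$-module of rank at most two needs at least $n$ generators.
\end{theorem}

\begin{proof}
We may assume that $n\ge3$ and that $K$ is algebraically closed. By
Proposition~\ref{prop:chern}(3) it suffices to show that $c(N)\ne1$. In rank one
this is Proposition~\ref{prop:chern}(4). Suppose then that $N$ is nonfree of rank
two with $c(N)=1$. Take $\theta$ as in Lemma~\ref{lem:pf}, defined on $\Omega$.

\emph{Reduction to $n=3$.} Let $V\subseteq\Omega$ be the locus where $\theta$ has
corank at least four. It contains the origin. Among alternating matrices of even
size, those of corank at least four have codimension six. So every component of
$V\cap\Sigma_k$ has codimension at most six in $\Sigma_k$. For $k\ge4$ we have
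$\dim\Sigma_{k-1}-\dim\Sigma_k=2k-1>6$. Thus if $V$ contains a matrix of corank
$k\ge4$, it also contains one of corank $k-1$. (A similar dimension count is used
in \cite{CZ}.)

So $V$ contains a matrix of corank three. After a change of bases it is
$\diag(0_3,\id)$. Pull back along $X'\mapsto\diag(X',\id)$, where $X'$ is the
generic $(3\times3)$--matrix. This map pulls $f$ back to $\det X'$ and $h$ back
to $h$. We obtain an MCM module of rank two for $n=3$, with Chern polynomial $1$,
that needs at least four generators at the origin.

\emph{The case $n=3$.} Apply Lemma~\ref{lem:pf} again. As $f$ has order three at
the origin, $m$ is $4$ or $6$. If $m=4$, the linear part of $\theta$ has Pfaffian
zero, so its values form a linear space of decomposable bivectors. In a suitable
basis this space lies in $e_1\wedge K^4$ or in $\Lambda^2\langle e_2,e_3,e_4\rangle$.
In every case, then, $\theta_{ij}$ has order at least $w_i+w_j$ for $i\ne j$,
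where $w$ is one of
\[
(\tfrac12,\tfrac12,\tfrac12,\tfrac12,\tfrac12,\tfrac12),\qquad(0,1,1,1),\qquad
(\tfrac32,\tfrac12,\tfrac12,\tfrac12).
\]
The alternating matrix with entries $\epsilon^{-w_i-w_j}\theta_{ij}(\epsilon X)$
is regular on $\{(x,\epsilon):\epsilon x\in\Omega\}$. Its Pfaffian is $f$, because
$\sum w_i=3$. Its cokernel is a vector bundle on the locus where $x\in U$. That
locus is open in $\cZ\times\bA^1$, so its Chow ring is generated by $h$. The
fibers at $\epsilon=1$ and $\epsilon=0$ therefore have the same Chern polynomial.

At $\epsilon=0$ we get a graded MCM module $N_0$ with $c(N_0)=1$. Up to a common
shift, its generators have degrees $-w_i$ and its relations have degrees $w_i$.
Up to a power of $t$, the polynomial $P_{N_0}$ is accordingly
\[
6(1-t),\qquad3(1-t^2),\qquad\text{or}\qquad(1-t^3)+3t(1-t).
\]
At a primitive cube root of unity $\zeta$, none of these is divisible by
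$3(1-\zeta)^2$. This contradicts Lemma~\ref{lem:modp}.
\end{proof}

\section{A lower bound in arbitrary rank}\label{sec:sqrt}

We now show that a nonempty subset of $\Sigma_2$ through the origin cannot be cut
out by few equations. For $\Sigma_2$ itself the number of equations is $2n$
\cite{BS}, the lower bound coming from \'etale cohomology. We transfer that
obstruction to subsets by means of a trace map.

\begin{sit}\label{sit:perv}
In this section $K$ is algebraically closed and $\ell$ is a prime invertible in
$K$. We use the following properties of the middle perverse $t$-structure on
constructible $\Ql$-complexes \cite[\S\S2.2, 4.1, 4.2]{BBD}.
\begin{enumerate}
\item If $P\in\pD^{\ge a}$ and $x$ is a closed point, then the local cohomology
$H^i_x(P)$ vanishes for $i<a$.
\item Pullback by a smooth map of relative dimension $c$ sends $\pD^{\ge a}$ into
$\pD^{\ge a+c}$. In particular $\Ql\in\pD^{\ge c}$ on a smooth variety of
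dimension $c$.
\item Restriction to the zero set of $r$ functions sends $\pD^{\ge a}$ into
$\pD^{\ge a-r}$.
\end{enumerate}
Also, if $\rho:W\to\Sigma$ is a finite surjection of irreducible varieties and
$\Sigma$ is normal, then $\Ql\to\rho_*\Ql$ is split injective. To see this,
dominate $W$ by the normalization of $\Sigma$ in a normal field extension, and
average over the automorphism group.

Near a matrix of corank $k$, the Schur complement identifies $\Mat_n$ with an
open subset of $\Mat_k\times\bA^{n^2-k^2}$. For $i\le k$, the variety $\Sigma_i$
becomes the preimage of the corresponding subvariety of $\Mat_k$, which we denote
by $\Sigma_i^{(k)}$.
\end{sit}

\begin{lemma}\label{lem:cone}
Let $2\le j\le k$, and let $Q$ be the constant sheaf $\Ql$ on $\Sigma_2^{(k)}$,
extended by zero to $\Mat_k$. There is a distinguished triangle $A\to Q\to B\to$
in which $A$ is supported on $\Sigma_j^{(k)}$, $B\in\pD^{\ge k^2-2j+2}$, and
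$H_0^{k^2-2k}(A)\ne0$.
\end{lemma}

\begin{proof}
Take $A={}^p\tau_{\le k^2-2j+1}Q$ and $B={}^p\tau_{\ge k^2-2j+2}Q$. The set
$\Sigma_2^{(k')}$ is defined by $2k'$ equations \cite{BS}. So near a point of
corank $k'<j$ we have $Q\in\pD^{\ge k^2-2j+2}$, and $A$ vanishes there. Since
$H_0^{k^2-2k}(B)=0$, it remains to show that $H_0^{k^2-2k}(Q)\ne0$. As
$\Sigma_2^{(k)}$ is a cone, this group equals $H_c^{k^2-2k}(\Sigma_2^{(k)},\Ql)$.

The compactly supported cohomology of $\GL_k$ begins in degree $k^2$. Hence
$H_c^i(\Sigma_1^{(k)})=0$ for $i<k^2-1$. The open set
$U^{(k)}=\Sigma_1^{(k)}\setminus\Sigma_2^{(k)}$ is a bundle over
$\PP^{k-1}\times\PP^{k-1}$ with fiber $\GL_{k-1}$, so its compactly supported
cohomology begins in degree $(k-1)^2$. Because $(k-1)^2<k^2-1$, the connecting map
$H_c^{k^2-2k}(\Sigma_2^{(k)})\to H_c^{(k-1)^2}(U^{(k)})$ is onto a nonzero group.
\end{proof}

\begin{lemma}\label{lem:jump}
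Let $V\subseteq\Sigma_2$ be the zero set of $2s$ functions on an open subset of
$\Mat_n$. Let $x\in V$ have corank $k$, and write
$\dim_x(V\cap\Sigma_k)=\dim\Sigma_k-c$. Suppose that
\[
2\le j\le k,\qquad 2s-c<2k,\qquad 2s-c\le2(k-j)+2 .
\]
Then $\dim_x(V\cap\Sigma_j)<\dim\Sigma_j-c$.
\end{lemma}

\begin{proof}
Use the product decomposition of \ref{sit:perv} near $x$. Choose an affine
subspace $\bA^c\subseteq\bA^{n^2-k^2}$ through $x$ that meets $V\cap\Sigma_k$ with
$x$ as an isolated point. Let $W=V\cap(\Mat_k\times\bA^c)$. The projection
$\pi:W\to\Mat_k$ is quasi-finite at $x$. By \ref{sit:perv}, $\pi^*$ sends
$\pD^{\ge a}$ into $\pD^{\ge a+c-2s}$.

Put $e=k^2-2k$, and take $A,Q,B$ from Lemma~\ref{lem:cone}. Since
$V\subseteq\Sigma_2$, the sheaf $\pi^*Q$ is the constant sheaf on $W$. It is
therefore also the pullback of the constant sheaf on $\Mat_k$, and so lies in
$\pD^{\ge k^2+c-2s}$. Moreover $\pi^*B\in\pD^{\ge k^2-2j+2+c-2s}$. The numerical
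hypotheses give
\[
H_x^e(\pi^*Q)=0\qquad\text{and}\qquad H_x^{e-1}(\pi^*B)=0 .
\]
Consequently $H_x^e(\pi^*A)=0$.

Suppose that $\dim_x(V\cap\Sigma_j)\ge\dim\Sigma_j-c$. Passing to $W$ imposes
$n^2-k^2-c$ equations, so $\pi^{-1}(\Sigma_j^{(k)})$ has a component through $x$
of dimension at least $k^2-j^2=\dim\Sigma_j^{(k)}$. After an \'etale localization
at $0$ and $x$, we may assume that $\pi$ is finite with $\pi^{-1}(0)=\{x\}$, and
that the normal variety $\Sigma_j^{(k)}$ is still irreducible. Some component of
$\pi^{-1}(\Sigma_j^{(k)})$ then maps onto $\Sigma_j^{(k)}$, by a finite map
$\rho$. Since $A$ is supported on $\Sigma_j^{(k)}$, the projection formula and
\ref{sit:perv} show that $A\to\rho_*\rho^*A$ is split injective. This map factors
through $\pi_*\pi^*A$. So the nonzero group $H_0^e(A)$ embeds in $H_x^e(\pi^*A)$,
a contradiction.
\end{proof}

\begin{theorem}\label{thm:equations}
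Let $V$ be the zero set of $2s$ functions on a neighborhood of the origin in
$\Mat_n$. If $0\in V\subseteq\Sigma_2$, then $s^2>n$.
\end{theorem}

\begin{proof}
Since $\Sigma_2$ has codimension four, $s\ge2$. Suppose that $n\ge s^2$. Put
$\nu(c)=\max\{0,\,s-1-\lfloor c/2\rfloor\}$, so that
\[
2s-c\le2\nu(c)+2\qquad\text{and}\qquad\sum_{c\ge0}\nu(c)=s(s-1).
\]
We construct points $x_i\in V$, of corank $k_i$, such that the numbers
$c_i=\dim\Sigma_{k_i}-\dim_{x_i}(V\cap\Sigma_{k_i})$ strictly increase and
$k_{i+1}=k_i-\nu(c_i)$. This is absurd, because $c_i\le2s$ by Krull's theorem.

Start with $x_0=0$, $k_0=n$ and $c_0=0$. Given $x_0,\dots,x_i$, put
$j=k_i-\nu(c_i)$. As $c_0,\dots,c_i$ are distinct, $j\ge n-s(s-1)\ge s\ge2$. Also
$2s-c_i<2k_i$, since $k_0>s$, while $c_i\ge1$ and $k_i\ge s$ for $i>0$. By
Lemma~\ref{lem:jump}, a component of $V\cap\Sigma_j$ through $x_i$ has codimension
greater than $c_i$ in $\Sigma_j$. That codimension is at most $2s$, and
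$2s<2j+1=\dim\Sigma_j-\dim\Sigma_{j+1}$. So a general point of the component has
corank exactly $j$, and we take it as $x_{i+1}$.
\end{proof}

\begin{cor}\label{cor:sqrt}
Let $K$ be any field. If $f=\sum_{i=1}^sg_ig_i'$ with all $g_i,g_i'\in\m S_\m$,
then $s>\sqrt n$. In particular, the strength of $f$ exceeds $\sqrt n$, and every
nonfree MCM $R_\m$-module needs more than $\sqrt n$ generators.
\end{cor}

\begin{proof}
We may extend $K$. The $(n-1)$-minors of $X$ are, up to sign, the partial
derivatives of $f$, so they lie in the ideal of the $g_i$ and $g_i'$. Hence
Theorem~\ref{thm:equations} applies. For the last claim, discard free summands
and take a matrix factorization with entries in $\m S_\m$. Then use
$f=\sum_j\phi_{1j}\psi_{j1}$.
\end{proof}

\begin{prob}\label{prob}
Does every nonfree MCM $R_\m$-module need at least $n$ generators? The module $L$
shows that this would be sharp. In rank three and higher we do not know the
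answer, even for graded modules when $n$ is composite. By
Proposition~\ref{prop:chern}(3), a counterexample would have Chern polynomial $1$.
\end{prob}

\end{document}
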